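\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Op}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\op}{o_{\mathbb{P}}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\title{Mean Survival Beyond the End of Follow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the mean survival time in the right-censored linear model. An unbounded covariate can identify this mean even when follow-up is finite, and the standard estimator integrates the Kaplan--Meier estimator of the residuals. In this setting only consistency of a truncated version was known. We prove that the untruncated estimator is consistent. Under mild tail conditions we determine its rate of convergence, show that no estimator improves on this rate, and give an integral test for root-$n$ estimability. We also derive the limit laws on both sides of the test. For Gaussian errors and covariates, the estimator is root-$n$ normal if the coefficient of determination $\rho^2$ exceeds $1/2$, and converges at rate $n^{-\rho^2+o(1)}$ if $\rho^2<1/2$. The proofs transport the residuals to an identically distributed sample and compare the two product-limit estimators up to the largest observation.
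\end{abstract}

\section{Introduction}

Survival studies end before every subject has failed. The upper tail of the lifetime distribution is therefore not seen, and without covariates its mean cannot be estimated. A linear model for the lifetime, or for its logarithm, changes this. Subjects with a very poor prognosis fail during follow-up even when their error term is large, and so they reveal the part of the error distribution that is hidden for everybody else.

The question treated here is how accurately the mean can be recovered in this way. The usual procedure is to estimate the slopes, form the Kaplan--Meier estimator of the residuals, and take its mean. Two difficulties meet in its analysis. The estimator depends on the largest residuals, where only a few subjects are at risk. Those subjects also have the most extreme covariates, so their residuals are the most sensitive to errors in the slopes.

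For known slopes the estimator is a Kaplan--Meier mean, whose consistency and asymptotic normality were studied by \citet{Gill83}, \citet{SW93} and \citet{Stute95}, among others. Slower rates for the Kaplan--Meier curve were obtained by \citet{CL97}. For unknown slopes, \citet{BJ79} observed that the intercept is in general not consistently estimable, and the theory of \citet{Ritov90}, \citet{Tsiatis90} and \citet{Ying93} concentrates on the slopes. \citet{LY91} proved consistency of a modified intercept estimator for bounded covariates and bounded lifetimes under sufficient follow-up. The transfer of tail information between covariate values was developed by \citet{VKA99}. \citet{WNZB08} conjectured that unbounded covariates make the intercept consistently estimable. This was confirmed by \citet{DN15}, which is the closest earlier work. Their estimator is cut off where a fraction $n^{-e}$ of the sample remains at risk, with $0<e\le1/8$, so it ignores the positions of at least the $n^{7/8}$ or so largest residuals. Their theorem gives neither a rate nor a limit law for the mean. To our knowledge both have remained open, as has consistency without truncation.

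We answer these questions with an idea of \citet{BH26}. To study a product-limit estimator built from non-identically distributed data, they transport each observation to a common law by a quantile map. The transported sample is independent and identically distributed (iid), so martingale methods apply to it. The two samples rarely disagree, so their product-limit estimators stay close on intervals that grow into the tail. Given the covariates, regression residuals are such an array, and the transport is a shift. Our problem requires two extensions. The comparison must be uniform over a family of transports, because the slopes are estimated, and it must reach the largest observation instead of an intermediate order statistic. We obtain both by counting, on each dyadic level of the risk set, the pairs of observations whose order can change. The normalized counts are square summable over the levels, which gives the exact rate without logarithmic loss.

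Section~\ref{sec:model} defines the model and the estimator, and Section~\ref{sec:main} states the results. Section~\ref{sec:gauss} works them out for Gaussian covariates, and Section~\ref{sec:disc} describes what is not covered. The proofs are in the appendix.

\section{Model and estimators}\label{sec:model}

\subsection{Censored linear model}
Let $(X_i,C_i,\varepsilon_i)$, $i\le n$, be iid copies of $(X,C,\varepsilon)\in\mathbb{R}^d\times\mathbb{R}\times\mathbb{R}$, with $\varepsilon$ independent of $(X,C)$. The response is $T_i=\beta'X_i+\varepsilon_i$, and we observe $X_i$, $T_i\wedge C_i$ and $\delta_i=1\{T_i\le C_i\}$. On the scale of the errors, the censoring variable is $c_i=C_i-\beta'X_i$ and the observation is $Z_i=\varepsilon_i\wedge c_i$. We write
\[
S(t)=\PP(\varepsilon>t),\qquad G(t)=\PP(c>t),\qquad H(t)=\PP(Z>t)=S(t)G(t).
\]
Let $F=1-S$ have density $f$, hazard rate $\lambda=f/S$ and cumulative hazard $\Lambda=-\log S$.

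Throughout, $\psi$ is either $\psi(t)=t$ or $\psi(t)=e^t$, and the target is
\[
\mu=\E[\psi(\varepsilon)].
\]
In the first case $\mu$ is the intercept. In the second, $\mu e^{\beta'x}$ is the mean lifetime at covariate value $x$ when $T$ is the log-lifetime. The contribution to $\mu$ from beyond $t$ is measured by $R(t)=\int_t^\infty S\dd\psi$.

\subsection{Residual product-limit estimator}
The residuals at the slope $\beta+h$ are $Z_i^h=Z_i-h'X_i$, with maximum $\zeta_h$. Arrange them in increasing order, placing failures first among ties, and let $y_i^h$ be the rank of subject $i$ counted from the top. Define
\[
\hat S_h(t)=1\{t<\zeta_h\}\prod_{i:\,Z_i^h\le t}\Big(1-\frac{\delta_i}{y_i^h}\Big),
\qquad \hat\mu_h=-\int\psi\dd\hat S_h .
\]
As usual, the remaining mass is placed at the largest residual. Given a slope estimator $\hat\beta$, the estimator of $\mu$ is $\hat\mu=\hat\mu_{\hat\beta-\beta}$. It is a function of the data alone and has no tuning parameter.

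Given $X_i$, the uncensored residual $\varepsilon_i-h'X_i$ has distribution function $F(\cdot+h'X_i)$, and its quantile transport to $F$ is $\varepsilon_i$. Applying the same shift to the censoring variable gives the iid sample $(Z_i,\delta_i)$. Thus $\hat S_0$ and $\hat\mu_0$ are the estimators computed from the transported sample.

\section{Main results}\label{sec:main}
We first compare the residual estimators with the transported ones, and then deduce the rate and the limit laws of $\hat\mu$.

\subsection{Assumptions}

\begin{condition}\label{c1}
\begin{enumerate}[(a)]
\item $\E|X|^2$, $\E|\varepsilon|$ and $\E|\psi(\varepsilon)|$ are finite.
\item The density $f$ is absolutely continuous and $I=\int (f')^2/f<\infty$.
\item $G$ is continuous, and $H(t)>0$ for all $t$.
\item $\hat\beta-\beta=\Op(n^{-1/2})$.
\end{enumerate}
\end{condition}
Positivity of $G$ is what identifies $\mu$. It holds for bounded $C$ as soon as $\beta'X$ is unbounded below. Conditions under which the Gehan rank estimator satisfies (d) with unbounded covariates, and is asymptotically linear, are given by \citet{DN15}.

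\begin{condition}\label{c2}
$\E[\varepsilon^2]<\infty$ and $\limsup_{t\to\infty}G(t)/G\big(t+\sqrt{S(t)}\big)<\infty$.
\end{condition}
The second part only excludes extremely abrupt drops of $G$. It holds if $c$ has a hazard rate $\lambda_G$ with $\lambda_G\sqrt S$ bounded near infinity. The last condition is used only for the limit laws outside the root-$n$ regime.

\begin{condition}\label{c3}
The variable $c$ has a hazard rate $\lambda_G$ and, as $t\to\infty$,
\[
\frac{\lambda(t)}{\lambda(t)+\lambda_G(t)}\to p\in[0,1],\qquad
\frac{S(t)\psi'(t)}{R(t)\lambda(t)}\to\theta\in(0,\infty).
\]
\end{condition}
Here $p$ is the limiting proportion of uncensored extremes, as in \citet{EFG08}. The second limit is a von Mises condition on $\psi(\varepsilon)$.

\subsection{Comparison with the transported sample}

\begin{theorem}\label{thm:cons}
Assume Condition~\ref{c1}. For every $K>0$,
\begin{equation}\label{eq:daniels}
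\sup_{|h|\le K/\sqrt n}\ \sup_{t\in\mathbb{R}}\ \hat S_h(t)/S(t)=\Op(1).
\end{equation}
Moreover, $\hat\mu\to\mu$ in probability.
\end{theorem}
For $h=0$, \eqref{eq:daniels} is the linear bound of \citet{Gill80}. The theorem shows that no truncation is needed for consistency.

The finer behaviour is governed by
\[
a_n^2=\int_0^\infty\frac{R\,S}{1\vee nH}\dd\psi
\qquad\text{and}\qquad
\mathcal{J}=\int_0^\infty\frac RG\dd\psi .
\]
We have $a_n\to0$ and $na_n^2\uparrow\mathcal J$. Hence $a_n$ is of order $n^{-1/2}$ exactly when $\mathcal J<\infty$.

\begin{theorem}\label{thm:transport}
Assume Conditions~\ref{c1} and~\ref{c2}, and let $K>0$ and $\xi(t)=\E[X\mid c>t]$.
\begin{enumerate}[(a)]
\item If $\mathcal J<\infty$, then $\kappa=\int R(t)\xi(t)\lambda'(t)\dd t$ converges absolutely and
\[
\sup_{|h|\le K/\sqrt n}|\hat\mu_h-\hat\mu_0+\kappa'h|=\op(n^{-1/2}).
\]
\item If $\mathcal J=\infty$, then $\sup_{|h|\le K/\sqrt n}|\hat\mu_h-\hat\mu_0|=\op(a_n)$.
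\end{enumerate}
\end{theorem}
In case (b) the error is driven by the upper tail, and yet estimating the slopes has no first-order effect.

\subsection{Optimal rate of convergence}

\begin{theorem}\label{thm:rate}
Assume Conditions~\ref{c1} and~\ref{c2}.
\begin{enumerate}[(a)]
\item $\hat\mu-\mu=\Op(a_n)$.
\item Suppose that $R\lambda/(S\psi')$ is bounded away from $0$ and $\infty$ near infinity. There are $\eta>0$ and error densities $f_n$, with $\eta f\le f_n\le f/\eta$ and Fisher information at most $1/\eta$, such that for large $n$ every estimator $\tilde\mu$ satisfies
\[
\max_{g\in\{f,f_n\}}\PP_g\big(|\tilde\mu-\mu(g)|\ge\eta a_n\big)\ge\eta .
\]
Here $\mu(g)=\int\psi g$, and $\tilde\mu$ may depend on $\beta$ and on the law of $(X,C)$. The bound in (a) also holds along $f_n$.
\end{enumerate}
\end{theorem}
In this sense, and under the assumptions of (b), the mean is estimable at the root-$n$ rate if and only if $\mathcal J<\infty$.

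\subsection{Limit laws}
Let $M_i(t)=\delta_i1\{Z_i\le t\}-\Lambda(Z_i\wedge t)$.

\begin{theorem}\label{thm:clt}
Assume Conditions~\ref{c1} and~\ref{c2} and $\mathcal J<\infty$. Then
\[
\sqrt n(\hat\mu-\mu)=-\frac1{\sqrt n}\sum_{i=1}^n\int\frac RH\dd M_i-\sqrt n\,\kappa'(\hat\beta-\beta)+\op(1),
\]
and the summands are centred with variance $\int R^2H^{-1}\dd\Lambda<\infty$. In particular, if $\hat\beta$ is asymptotically linear with centred, square-integrable influence terms $\chi_i$, then $\sqrt n(\hat\mu-\mu)$ is asymptotically centred normal with variance $\operatorname{Var}\big(\int (R/H)\dd M_1+\kappa'\chi_1\big)$.
\end{theorem}
The first term is the classical one for the Kaplan--Meier mean \citep{Gill83}.

For the remaining cases, let $E_1<E_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$. Let $B_1,B_2,\ldots$ be iid Bernoulli$(p)$ variables independent of it, and set
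\[
\Pi(z)=1\{z>E_1\}\lim_{N\to\infty}N^p\prod_{j:\,z\le E_j<N}\Big(1-\frac{B_j}{j}\Big).
\]
Choose $\tau_n(z)$ with $H(\tau_n(z))=z/n$, and put $R_n=R(\tau_n(1))$.

\begin{theorem}\label{thm:limits}
Assume Conditions~\ref{c1}--\ref{c3} and let $q=p\theta$. Then $R_n=n^{-q+o(1)}$, and the following hold.
\begin{enumerate}[(a)]
\item If $q>1/2$, then $\mathcal J<\infty$ and Theorem~\ref{thm:clt} applies.
\item If $q=1/2$ and $\mathcal J=\infty$, then $(\hat\mu-\mu)/a_n\overset{d}{\to}N(0,1/\theta)$.
\item If $0<q<1/2$, then
\[
\frac{\hat\mu-\mu}{R_n}\overset{d}{\to}\int_0^\infty\Big(\frac{\Pi(z)}{z^p}-1\Big)\,qz^{q-1}\dd z .
\]
The integral converges almost surely and has a continuous distribution.
\item If $q=0$, then $(\hat\mu-\mu)/R_n\to-1$ in probability.
\end{enumerate}
\end{theorem}

\section{Gaussian covariates and finite follow-up}\label{sec:gauss}
Let $\beta'X$ be normal with variance $s^2>0$, and let $C$ be bounded and independent of $X$. Assume $\E|X|^2<\infty$ and Condition~\ref{c1}(d). The hazard $\lambda_G(t)$ is a weighted average of normal hazards with bounded shifts, so $\lambda_G(t)\sim t/s^2$. Conditions~\ref{c1}--\ref{c3} then hold, with $\theta=1$, in each of the following cases.

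\emph{Normal errors.} If $\varepsilon$ is normal with variance $\sigma^2$, then $\lambda(t)\sim t/\sigma^2$. For both choices of $\psi$,
\[
q=\frac{s^2}{s^2+\sigma^2}=\rho^2,
\]
the coefficient of determination of the uncensored regression. If $\rho^2>1/2$, the estimator is root-$n$ normal however short the follow-up is. If $\rho^2<1/2$, the optimal rate is $n^{-\rho^2+o(1)}$ however long it is. For comparison, at the point where $H=n^{-1/8}$, which is the mildest truncation allowed by \citet{DN15}, one has $R=n^{-\rho^2/8+o(1)}$.

The length of follow-up decides the boundary case. Let $\rho^2=1/2$ and $\psi(t)=t$, and let $C$ be constant. Then $R(t)/G(t)$ is of order $t^{-1}\exp\{-t(C-\E T)/\sigma^2\}$. Thus $\mathcal J<\infty$ exactly when the censoring probability is below one half.

\emph{Extreme-value errors.} If $S(t)=\exp(-e^t)$, which corresponds to Weibull lifetimes, then $q=1$. The estimator is root-$n$ normal for every $s>0$.

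\emph{Logistic errors.} If $S(t)=1/(1+e^t)$ and $\psi(t)=t$, then $q=0$ and $\log R_n\sim-s\sqrt{2\log n}$. The mean is consistently estimable, but at no polynomial rate.

\section{Discussion}\label{sec:disc}
Our statements hold in probability and require root-$n$ consistent slopes. The consistency theorem of \citet{DN15} for the truncated estimator is almost sure and allows slower slope estimators. We do not know whether the restriction on $G$ in Condition~\ref{c2} can be removed from the rate; consistency does not need it. We also leave open the construction of confidence intervals that remain valid across the regimes of Theorem~\ref{thm:limits}.

\appendix
\section{Proofs of main results}
Appendix~\ref{app:prelim} collects notation and elementary bounds. Appendix~\ref{app:lemmas} contains the count of order changes, which controls the upper tail, and an expansion away from that tail. The theorems are proved in the remaining subsections. Condition~\ref{c1} is assumed throughout.

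\subsection{Preliminaries}\label{app:prelim}
Fix $K>0$ and $L\ge1$, and let $r=K/\sqrt n$. Suprema over $h$ are over $|h|\le r$. We write $\lesssim$ for inequality up to a constant that depends only on the model, $K$ and $L$.

\emph{The error tail.} Put $\varphi(t)=\int_t^\infty|f'|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:f}
\sup_{s\ge t}f(s)\le\varphi(t)\le\Big(S(t)\int_t^\infty\frac{(f')^2}{f}\Big)^{1/2},\qquad f(t)\le\sqrt{IF(t)} .
\end{equation}
Hence the derivative of $\sqrt S$ tends to zero at infinity, and $S(t\pm L\sqrt{S(t)})/S(t)\to1$. So there is $A=A(L)\ge1$ with
\begin{equation}\label{eq:window}
S\big(t-L\sqrt{S(t)}\big)\le A\,S\big(t+L\sqrt{S(t)}\big),\qquad t\in\mathbb{R}.
\end{equation}
For large $t$ this window is crossed in a bounded number of steps $s\mapsto s+\sqrt{S(s)}$. Under Condition~\ref{c2} we may therefore enlarge $A$ so that $H$ also varies by a factor of at most $A$ on every such window. Since $R(t)\ge L\sqrt{S(t)}\,S(t+L\sqrt{S(t)})\,\psi'(t)$ for every $L$,
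\begin{equation}\label{eq:top}
S(t)^{3/2}\psi'(t)=o(R(t)),\qquad t\to\infty .
\end{equation}

\emph{Levels.} Let $t_0=-\infty$ and $H(t_k)=2^{-k}$. Subject $i$ is on level $k$ if $t_k<Z_i\le t_{k+1}$. Let $k_n$ be the largest $k$ with $2^k\le Ln$. From $R(t)^2=2\int_t^\infty RS\dd\psi$ and the definition of $a_n$,
\begin{equation}\label{eq:Ra}
R(t)^2\le2\,(1\vee nH(t))\,a_n^2\quad(t\ge0),\qquad
\sum_{k\le k_n:\ t_k\ge0}2^kR(t_k)^2\le4Lna_n^2 .
\end{equation}
The second bound uses $\sum_{k\le k_n:\,t_k\le t}2^k\le2\min(1/H(t),Ln)$.

\emph{Displacements.} Let $w_i=r|X_i|$ and $I_i=[Z_i-w_i,Z_i+w_i]$, so that $Z_i^h\in I_i$. As $\E|X|^2<\infty$, we have $\max_iw_i=\op(1)$. Define
\[
\Omega_n=\big\{w_i\le L\sqrt{S(\varepsilon_i)}\text{ for all }i\big\}\cap\{\zeta_0\le t_{k_n}\}.
\]
Since $S(\varepsilon_i)$ is uniform and independent of $X_i$, we have $\PP(\Omega_n^c)\le K^2\E|X|^2/L^2+2/L$. As $L$ is arbitrary, it suffices to prove statements in probability on $\Omega_n$. On this event $w_i\le L\sqrt{S(Z_i)}$. Thus $S$, and under Condition~\ref{c2} also $H$, varies by a factor of at most $A$ on each $I_i$.

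\emph{The transported sample.} Write $y_i=y_i^0$, $Y(t)=\#\{i:Z_i\ge t\}$ and $M=\sum_iM_i$. The variables $H(Z_i)$ are uniform. The representation of uniform order statistics by exponential partial sums gives
\begin{equation}\label{eq:Theta}
\Theta:=1\vee\sup_{0<u\le1}\frac{nu}{1+\#\{j:H(Z_j)<u\}}=\Op(1).
\end{equation}
In particular $y_i\ge nH(Z_i)/\Theta$, and $nH/Y\le2\Theta$ on $(-\infty,\zeta_0]$. We use the following facts from \citet[Section 3.2]{Gill80}:
\begin{equation}\label{eq:gill}
\frac{\hat S_0(t)}{S(t)}-1=-\int_{-\infty}^t\frac{\hat S_0(s-)}{S(s)}\frac{\mathrm{d}M(s)}{Y(s)}\quad(t<\zeta_0),\qquad
\sup_t\frac{\hat S_0(t)}{S(t)}=\Op(1).
\end{equation}
Here $M$ is a martingale with $\mathrm{d}\langle M\rangle=Y\dd\Lambda$. By Lenglart's inequality, a martingale with predictable variation $\Op(v_n^2)$ is uniformly $\Op(v_n)$, and likewise with $\op$ \citep[Section II.5]{ABGK}. Since $\mathrm{d}\Lambda/H\le\mathrm{d}(1/H)$, it follows that, uniformly in $1\le z<n$,
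\begin{equation}\label{eq:ratio}
\sup_{t\le\tau_n(z)}|\hat S_0(t)/S(t)-1|=\Op(z^{-1/2})\quad\text{on }\{\zeta_0>\tau_n(z)\}.
\end{equation}
This event has probability at least $1-e^{-z}$.

\subsection{Order changes and a local expansion}\label{app:lemmas}
Write $i\sim j$ if $i\ne j$ and $I_i\cap I_j\neq\emptyset$, and let $\nu_i=\#\{j:j\sim i\}$. Only such pairs can change order, so $|y_i^h-y_i|\le\nu_i$ for all $h$. Define
\[
P_k=\#\{(i,j):i\sim j,\ \delta_i=1,\ Z_i>t_k,\ Z_j>t_k\},\qquad
d_k=2^{k/2}\varphi(t_k)\,\E\big[|X|1\{c>t_k\}\big].
\]

\begin{lemma}\label{lem:pairs}
We have $\E P_k\le4n^2r\,2^{-3k/2}d_k$ and $\sum_kd_k^2<\infty$.
\end{lemma}
\begin{proof}
A counted pair has $c_i>t_k$ and $Z_j>t_k$. Given all variables except $\varepsilon_i$, it is counted with probability at most $2(w_i+w_j)\varphi(t_k)$, by \eqref{eq:f}. Put $x_k=\E[|X|1\{c>t_k\}]$. By independence,
\[
\E[w_i1\{c_i>t_k,Z_j>t_k\}]=rx_kH(t_k),\qquad
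\E[w_j1\{c_i>t_k,Z_j>t_k\}]=G(t_k)\,rx_kS(t_k).
\]
Both equal $rx_k2^{-k}$, which proves the first claim.

The variable $V=|X|\,|f'/f|(\varepsilon)$ is square integrable, and $\varphi(t_k)x_k=\E[V1\{Z>t_k\}]$. Let $e_j^2=\E[V^21\{t_j<Z\le t_{j+1}\}]$. The Cauchy--Schwarz inequality on each level gives $d_k\le\sum_{j\ge k}2^{-(j-k)/2}e_j$. The right side is the convolution of a summable sequence with a square-summable one, so it is square summable.
\end{proof}

The next lemma is a linearity statement of the kind familiar from \citet{Tsiatis90} and \citet{Ying93}. We include a proof because our assumptions differ from theirs.

\begin{lemma}\label{lem:bulk}
Let $\kappa(t)=\int_{-\infty}^t\xi\lambda'\dd s$. For each $b\in\mathbb{R}$,
\[
\sup_h\sup_{t\le b}\big|\hat S_h(t)-\hat S_0(t)+S(t)\kappa(t)'h\big|=\op(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
All statements below are uniform in $h$ and $t\le b$, and we may assume $\max_iw_i\le1$. Let $Y_h(t)=\#\{i:Z_i^h\ge t\}$. The Glivenko--Cantelli theorem, continuity of $H$ and $\max_iw_i=\op(1)$ give
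\begin{equation}\label{eq:GC}
Y_h(t)/n\to H(t),\qquad Y_h(t)^{-1}\sum_iX_i1\{Z_i^h\ge t\}\to\xi(t)
\end{equation}
in probability. Any $d+2$ of the vectors $(1,X_i)$ are linearly dependent. A tie among $d+2$ uncensored residuals would thus force a nontrivial linear relation among the $\varepsilon_i$, with coefficients depending only on the $X_i$. Almost surely this happens for no $h$. Hence $-\log\hat S_h=\hat\Lambda_h+\Op(1/n)$, where $\hat\Lambda_h(t)=\sum_i\delta_i1\{Z_i^h\le t\}/Y_h(Z_i^h)$.

With $W_h(t)=n^{-1/2}\sum_iM_i\big((t+h'X_i)\wedge(b+1)\big)$, we have
\begin{equation}\label{eq:split}
\hat\Lambda_h(t)-\Lambda(t)=\frac1{\sqrt n}\int_{-\infty}^t\frac n{Y_h}\dd W_h
+\int_{-\infty}^t\sum_i\frac{1\{Z_i^h\ge s\}}{Y_h(s)}\big(\lambda(s+h'X_i)-\lambda(s)\big)\dd s .
\end{equation}
The derivative $\lambda'=f'/S+\lambda^2$ is integrable on $(-\infty,b+1]$. Therefore $\int_{-\infty}^b|\lambda(s+w)-\lambda(s)-w\lambda'(s)|\dd s=o(|w|)$ as $w\to0$. By \eqref{eq:GC}, the second term of \eqref{eq:split} is $\kappa(t)'h+\op(n^{-1/2})$.

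The summands of $W_h(t)$ are centred and range over differences of two bounded VC-subgraph classes, so they form a Donsker class \citep[Sections 2.6 and 2.10]{VW}. The variance of $W_h(t)-W_0(t)$ is at most $\|f\|_\infty r\,\E|X|$. Hence $W_h-W_0=\op(1)$. As $n/Y_h$ is monotone and $\Op(1)$, integration by parts lets us replace $W_h$ by $W_0$ in \eqref{eq:split}.

The difference $n/Y_h-n/Y_0$ is $\op(1)$ and has total variation $\Op(1)$. The process $W_0$ converges weakly to a continuous process on $[-\infty,b]$, so with high probability it is uniformly close to a step function on a fixed finite grid. The integral of $n/Y_h-n/Y_0$ against the step function is $\op(1)$, and the remainder is small by integration by parts. Thus $\int_{-\infty}^t(n/Y_h-n/Y_0)\dd W_0=\op(1)$.

We conclude that $\hat\Lambda_h-\hat\Lambda_0=\kappa(\cdot)'h+\op(n^{-1/2})$. Exponentiating and using \eqref{eq:ratio} completes the proof.
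\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons} (Linear bound and consistency)}
Work on $\Omega_n$. Let $\nu_i^-=\#\{j\sim i:Z_j<Z_i\}$, so that $y_i^h\le y_i+\nu_i^-$, and let $n_k=n2^{-k}$. The hazard that can be lost through changes of order is at most
\[
\Gamma:=\sum_i\delta_i\Big(\frac1{y_i}-\frac1{y_i+\nu_i^-}\Big)
\le4\Theta^2\sum_{k<k_n}\ \sum_{i\text{ on level }k}\frac{\delta_i}{n_k}\min\Big(1,\frac{\nu_i^-}{n_k}\Big).
\]
We bound the inner sum by three terms. Only the first occurs for $k=0$.

First, neighbours $j$ with $Z_j>t_k$ contribute at most $P_k/n_k^2$. By Lemma~\ref{lem:pairs} this has mean at most $4r2^{k/2}d_k$.

Second, failures with $t_k<Z_i\le t_k+2w_i$ contribute at most $1/n_k$ each. By \eqref{eq:f} their total has mean at most $2r2^{k/2}d_k$.

Third, consider a failure at $Z_i=t_k+2u$ with $u>w_i$, and a neighbour $j$ with $Z_j\le t_k$. Then $w_j\ge u$ and $t_k\in I_j$, so $S(\varepsilon_j)\le S(Z_j)\le AS(t_k)$. Since $\varepsilon_j$ and $X_j$ are independent, the expected number of $j\neq i$ with $w_j\ge u$ and $S(\varepsilon_j)\le AS(t_k)$ is $\lesssim nS(t_k)r^2/u^2$. Failures beyond $t_k$ have subdensity at most $\varphi(t_k)G(t_k)$. By Jensen's inequality and \eqref{eq:f}, the third term is bounded by a variable with mean
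\[
\lesssim\frac{n\varphi(t_k)G(t_k)}{n_k}\int_0^\infty\min\Big(1,\frac{r^2}{G(t_k)u^2}\Big)\dd u
=\frac{2r\varphi(t_k)}{S(t_k)\sqrt{G(t_k)}}\lesssim r2^{k/2}.
\]
The $d_k$ are bounded and $\sum_{k<k_n}r2^{k/2}\lesssim1$. Hence $\Gamma=\Op(1)$.

To prove \eqref{eq:daniels}, it suffices to consider $t<\zeta_h$ with $2AS(t)<1$. Choose $s$ with $S(s)=2AS(t)$. If $Z_i\le s$, then $I_i$ lies to the left of $t$. In particular $s<\zeta_0$, so these subjects have distinct ranks $y_i\ge2$. Using $e^{-1/y}\le y/(y+1)$ and $\prod_{y\ge2}y^2/(y^2-1)=2$, we obtain
\[
\hat S_h(t)\le\exp\Big(-\sum_{Z_i\le s}\frac{\delta_i}{y_i^h}\Big)
\le e^\Gamma\exp\Big(-\sum_{Z_i\le s}\frac{\delta_i}{y_i}\Big)\le2e^\Gamma\hat S_0(s).
\]
Now \eqref{eq:gill} gives \eqref{eq:daniels}.

Finally, $\hat\mu_h-\mu=\int(\hat S_h-S)\dd\psi$. On a compact interval $[a,b]$ the integrand tends to zero uniformly, by Lemma~\ref{lem:bulk} and \eqref{eq:ratio}. The integral over $(b,\infty)$ is $\Op(1)R(b)$ by \eqref{eq:daniels}. For $t\le0$ we have $1-\hat S_h(t)\le\Op(1)\,n^{-1}\#\{i:\varepsilon_i\le t+1\}$. So the integral over $(-\infty,a)$, $a<0$, is $\Op(1)\int_{-\infty}^aF(t+1)\dd t$. Letting $a\to-\infty$ and $b\to\infty$ gives $\sup_h|\hat\mu_h-\mu|=\op(1)$. Consistency follows from Condition~\ref{c1}(d). \qed

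\subsection{Proof of Theorem~\ref{thm:transport} (Transport)}
The main step is to show that, for every $\eta>0$,
\begin{equation}\label{eq:tails}
\lim_{a\to-\infty,\ m\to\infty}\ \limsup_{n\to\infty}\
\PP\Big(\sup_h\int_{[a,t_m]^c}|\hat S_h-\hat S_0|\dd\psi>\eta a_n\Big)=0 .
\end{equation}

\emph{A pointwise bound.} Work on $\Omega_n$ and fix an integer $\ell$ with $2^\ell>A^2$. If $i\sim j$, then $H(Z_i)$ and $H(Z_j)$ differ by a factor of at most $A^2$. Hence the neighbours of a subject on level $k$ lie beyond $t_{(k-\ell)\vee0}$. Also, every $j$ with $H(Z_j)<H(Z_i)/A^2$ stays above $i$ for all $h$. By \eqref{eq:Theta}, it follows that $y_i^h\ge nH(Z_i)/(A^2\Theta)$.

Let $t<\zeta_0\wedge\zeta_h$. All ranks appearing in $\hat S_0(t)$ and $\hat S_h(t)$ are then at least two. A failure that appears in only one of the products has $t\in I_i$, and changes the logarithm by at most $2/(y_i\wedge y_i^h)$. A failure that appears in both changes it by at most $2\nu_i/(y_iy_i^h)$. Since $|x-y|\le(x\vee y)|\log x-\log y|$, the bound \eqref{eq:daniels} yields, uniformly in $h$ and such $t$,
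\begin{equation}\label{eq:pointwise}
|\hat S_h(t)-\hat S_0(t)|\le\Op(1)\,S(t)\big(\Gamma_1(t)+\Gamma_2(t)\big),
\end{equation}
where
\[
\Gamma_1(t)=\sum_i\frac{\delta_i1\{t\in I_i\}}{nH(Z_i)},\qquad
\Gamma_2(t)=\sum_i\frac{\delta_i\nu_i1\{Z_i\le t\}}{(nH(Z_i))^2}.
\]

\emph{The largest residual.} The interval between $\zeta_0$ and $\zeta_h$ lies in some $I_j$. By \eqref{eq:daniels}, it contributes $\Op(1)S(\zeta_0)^{3/2}\psi'(\zeta_0)$ to the integral in \eqref{eq:tails}. This is $\op(a_n)$ by \eqref{eq:top}, \eqref{eq:Ra} and $nH(\zeta_0)=\Op(1)$.

\emph{The upper tail.} Take $m$ so large that $t_{m-\ell}\ge0$, and $n$ so large that $k_n>m$. Put $d_k=d_0$ for $k<0$. An interval $I_i$ can meet $(t_m,\infty)$ only if $Z_i>t_{m-\ell}$, and $\int_{I_i}S\dd\psi\lesssim w_iS(Z_i)\psi'(Z_i)$. Moreover $\int_{t_k}^\infty S\psi'f\le\varphi(t_k)R(t_k)$. Summing over levels,
\[
\E\Big[1_{\Omega_n}\int_{t_m}^\infty S\Gamma_1\dd\psi\Big]\lesssim r\sum_{k=m-\ell}^{k_n}d_k\,2^{k/2}R(t_k).
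\]
The sum of $\delta_i\nu_i$ over level $k$ is at most $P_{(k-\ell)\vee0}$. So Lemma~\ref{lem:pairs} gives
\[
\E\Big[1_{\Omega_n}\int_{t_m}^\infty S\Gamma_2\dd\psi\Big]\lesssim r\sum_{k=0}^{k_n}d_{k-\ell}\,2^{k/2}R(t_{k\vee m}).
\]
By the Cauchy--Schwarz inequality, \eqref{eq:Ra} and $r\sqrt n=K$, both right sides are
\[
\lesssim a_n\Big\{\Big(\sum_{k\ge m-\ell}d_k^2\Big)^{1/2}+\sum_{k<m}2^{(k-m)/2}d_{k-\ell}\Big\}.
\]
The expression in braces does not depend on $n$. It tends to zero as $m\to\infty$, by Lemma~\ref{lem:pairs}.

\emph{The lower tail.} Let $a<0$ satisfy $H(a+L)\ge1/2$, and note that $\psi'\le1$ on $(-\infty,0]$. Conditioning as in Lemma~\ref{lem:pairs} gives
\[
\E\Big[1_{\Omega_n}\int_{-\infty}^a(\Gamma_1+\Gamma_2)\dd t\Big]\lesssim r\Big(F(a+L)+\sup_{s\le a}|s|f(s)\Big).
\]
The bracket tends to zero as $a\to-\infty$, by \eqref{eq:f} and $\E[\varepsilon^2]<\infty$. Also $r\lesssim a_n$. Markov's inequality and \eqref{eq:pointwise} now prove \eqref{eq:tails}.

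\emph{Conclusion.} By Lemma~\ref{lem:bulk}, uniformly in $h$,
\[
\int_a^{t_m}(\hat S_h-\hat S_0)\dd\psi=-h'\int_a^{t_m}S(t)\kappa(t)\dd\psi(t)+\op(n^{-1/2}).
\]
If $\mathcal J=\infty$, this is $\op(a_n)$, and (b) follows.

For any $\tau>0$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^\tau(R-R(\tau))^2\frac{\mathrm{d}\Lambda}{H}\le\int_0^\tau(R-R(\tau))^2\dd\Big(\frac1H\Big)\le2\int_0^\tau\frac RG\dd\psi .
\end{equation}
Also $\int_{-\infty}^0R^2H^{-1}\dd\Lambda<\infty$, because $\E[\varepsilon^2]<\infty$. If $\mathcal J<\infty$, it follows that $\int R^2H^{-1}\dd\Lambda<\infty$. Next, $|\xi|^2\le\E|X|^2/G$ and $S\lambda'=f'+\lambda f$. Since $\lambda(t)\le\E[\,|f'/f|(\varepsilon)\mid\varepsilon>t]$, Hardy's inequality gives $\int\lambda^2f\le4I$. By the Cauchy--Schwarz inequality,
\[
\Big(\int R\,|\xi|\,|\lambda'|\dd t\Big)^2\le9I\,\E|X|^2\int\frac{R^2}{H}\dd\Lambda<\infty .
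\]
Fubini's theorem now gives $\int S(t)\kappa(t)\dd\psi(t)=\kappa$, and (a) follows. \qed

\subsection{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:clt} (Rate and normality)}
For the transported sample we follow the martingale argument of \citet{Gill83}. Let $z\ge1$ and $\tau=\tau_n(z)>0$. On $\{\zeta_0>\tau\}$, \eqref{eq:gill} and Fubini's theorem give
\begin{equation}\label{eq:oracle}
\int_{-\infty}^\tau(\hat S_0-S)\dd\psi=-\frac1n\int_{-\infty}^\tau\frac{R-R(\tau)}{H}\,Q\dd M,
\qquad Q(s)=\frac{\hat S_0(s-)}{S(s)}\,\frac{nH(s)}{Y(s)}.
\end{equation}
By Lenglart's inequality, \eqref{eq:Theta}, \eqref{eq:gill} and \eqref{eq:parts}, this is $\Op(v_n(z))$ uniformly in $z$, where
\[
v_n(z)^2=\frac1n+\int_0^{\tau_n(z)}\frac{RS}{nH}\dd\psi\lesssim a_n^2 .
\]
The integral over $(\tau,\infty)$ is $\Op(R(\tau))$ by \eqref{eq:gill}.

Now let $z=z_n\to\infty$ with $z_n/n\to0$. Then $Y/(nH)\to1$ in probability, uniformly on $(-\infty,\tau]$ \citep{Wellner78}. By \eqref{eq:ratio} the same holds for $Q$. A second application of Lenglart's inequality gives
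\begin{equation}\label{eq:lin}
\hat\mu_0-\mu=-\frac1n\int_{-\infty}^\tau\frac{R-R(\tau)}{H}\dd M+\op(a_n)+\Op(R(\tau)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For fixed $z$, \eqref{eq:Ra} gives $R(\tau)^2\le2za_n^2$. Hence $\hat\mu_0-\mu=\Op(a_n)$ outside an event of probability at most $e^{-z}$. Since $z$ is arbitrary, Theorem~\ref{thm:transport} gives (a).

For (b), choose $b>0$ such that $R\lambda\asymp S\psi'$ on $[b,\infty)$. Define $\tilde G$ by interpolating $\log G$ linearly between the points $s_0=b$ and $s_{j+1}=s_j+\sqrt{S(s_j)}$, which tend to infinity. By Condition~\ref{c2}, $\tilde G\asymp G$ and $|(\log\tilde G)'|\lesssim S^{-1/2}$. Put $u=0$ on $(-\infty,b]$ and
\[
u(t)=\frac{\min(1,t-b)\,R(t)}{a_n\,(1+nS(t)\tilde G(t))}\quad(t>b),\qquad U(t)=\int_{-\infty}^tu\dd\Lambda .
\]
The part of the integral defining $a_n^2$ over $[0,b+1]$ is $\mathcal O(1/n)$, and so is at most a constant times the rest. Using $R\dd\Lambda\asymp S\dd\psi$ and \eqref{eq:Ra}, we get
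\begin{equation}\label{eq:u}
u\lesssim1,\qquad\int u^2(1\vee nH)\dd\Lambda\lesssim1,\qquad\int uR\dd\Lambda\asymp a_n .
\end{equation}
Furthermore $U(\infty)\lesssim1$. Indeed, the part beyond $\tau_n(1)$ is $\lesssim R_n/a_n\le\sqrt2$. The part up to $\tau_n(1)$ is bounded by the Cauchy--Schwarz inequality, \eqref{eq:u} and $\int_{-\infty}^{\tau_n(1)}(nH)^{-1}\dd\Lambda\le1$.

Let $f_n=(1+u)e^{-U}f$, the density with hazard rate $(1+u)\lambda$. Then $f_n\asymp f$ and
\[
\mu(f)-\mu(f_n)=\int S(1-e^{-U})\dd\psi\asymp\int SU\dd\psi=\int uR\dd\Lambda\asymp a_n .
\]
On $[b,\infty)$ we have $|R'|/R\asymp\lambda\lesssim S^{-1/2}$. Hence $|u'|+u\lambda\lesssim uS^{-1/2}+1_{[b,b+1]}$. Since $f_n'/f_n=f'/f+u'/(1+u)-u\lambda$, the Fisher information of $f_n$ is $\lesssim1+\int u^2\dd\Lambda\lesssim1$.

Keep $\beta$ and the law of $(X,C)$ fixed. The likelihood ratio of one observation is
\[
(1+u(Z_1))^{\delta_1}e^{-U(Z_1)}=1+\int e^{-U}u\dd M_1 .
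\]
Its variance is at most $\int u^2H\dd\Lambda\lesssim1/n$. So the $\chi^2$-divergence between the laws of the two samples is bounded by a constant $\alpha$. Any test between them then has an error probability of at least $e^{-\alpha}/4$ \citep[Theorem 2.2]{Tsy}. Applying this to the test that selects the mean closer to $\tilde\mu$ proves the lower bound. The bounded divergence also gives contiguity, so (a) carries over to $f_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We have $R(t)^2/H(t)\le2\int_t^\infty(R/G)\dd\psi\to0$. Hence $nR(\tau)^2=z_nR(\tau)^2/H(\tau)\to0$ if $z_n\to\infty$ slowly enough. By dominated convergence, $(R-R(\tau))1_{(-\infty,\tau]}\to R$ in $L^2(\mathrm{d}\Lambda/H)$. Thus \eqref{eq:lin} becomes $\hat\mu_0-\mu=-n^{-1}\int(R/H)\dd M+\op(n^{-1/2})$. Theorem~\ref{thm:transport}(a) and the central limit theorem complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limits} (Remaining limit laws)}
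Condition~\ref{c3} gives $\mathrm{d}\log S/\mathrm{d}\log H\to p$ and $\mathrm{d}\log R/\mathrm{d}\log H\to q$. As functions of $H$, therefore, $S$ and $R$ are regularly varying at zero with indices $p$ and $q$. In particular $R_n=n^{-q+o(1)}$ and, locally uniformly in $z>0$,
\begin{equation}\label{eq:rv}
\frac{S(\tau_n(z))}{S(\tau_n(1))}\to z^p,\qquad\frac{R(\tau_n(z))}{R_n}\to z^q .
\end{equation}
Near infinity,
\begin{equation}\label{eq:density}
\frac RG\dd\psi=(q+o(1))\,\frac{R^2}{H^2}\,|\mathrm{d}H| ,
\end{equation}
which proves (a). In the other cases $\mathcal J=\infty$; for $q<1/2$ this follows from $na_n^2\ge nR_n^2/2\to\infty$. By Theorem~\ref{thm:transport}(b), we then have $\hat\mu-\hat\mu_0=\op(a_n)$.

\emph{The case $q=1/2$.} The function $R^2/H$ is slowly varying in $H$. By \eqref{eq:density} and \citet[Proposition 1.5.9a]{BGT}, $R_n=o(a_n)$. We may thus choose $z_n\to\infty$ so slowly that $R(\tau)=o(a_n)$ in \eqref{eq:lin}. The part of that stochastic integral over $(-\infty,0]$ is $\Op(n^{-1/2})=\op(a_n)$. The jumps of the rest are at most $\sup_{[0,\tau]}R/(nH)\lesssim R(\tau)/z_n=o(a_n)$, because $R/H$ has index $-1/2$. Its predictable variation is
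\[
\frac{1+\op(1)}{n}\int_0^\tau(R-R(\tau))^2\frac{\mathrm{d}\Lambda}{H}.
\]
The constant $R(\tau)$ may be dropped, since $n^{-1}R(\tau)^2\int_0^\tau H^{-1}\dd\Lambda\le R(\tau)^2$. By Condition~\ref{c3} and $\mathcal J=\infty$,
\[
\frac1n\int_0^\tau\frac{R^2}H\dd\Lambda\sim\frac1\theta\int_0^\tau\frac{RS}{nH}\dd\psi=\frac{a_n^2-\mathcal O(R(\tau)^2)}{\theta}\sim\frac{a_n^2}\theta .
\]
Rebolledo's martingale central limit theorem \citep[Theorem II.5.1]{ABGK} gives (b).

\emph{The case $q<1/2$.} By \eqref{eq:density} and Karamata's theorem, for fixed $z\ge1$,
\begin{equation}\label{eq:kar}
\frac{v_n(z)^2}{R_n^2}\to\frac{q\,z^{2q-1}}{1-2q}.
\end{equation}
In particular $a_n\asymp R_n$, so it suffices to treat $\hat\mu_0$. On $\{\zeta_0>\tau_n(z)\}$, \eqref{eq:oracle} gives
\begin{equation}\label{eq:twoparts}
\frac{\hat\mu_0-\mu}{R_n}=\Op\Big(\frac{v_n(z)}{R_n}\Big)
+\int_0^z\Big(\frac{\hat S_0(\tau_n(x))}{S(\tau_n(x))}-1\Big)\frac{\mathrm{d}R(\tau_n(x))}{R_n}.
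\end{equation}
Let $E_{1,n}<E_{2,n}<\cdots$ be the ordered values of $nH(Z_i)$, and let $B_{j,n}$ be the corresponding indicators $\delta_i$. Given the $Z_i$, the indicators are independent with success probabilities $\lambda(Z_i)/(\lambda(Z_i)+\lambda_G(Z_i))$. Hence the finite-dimensional laws of $(E_{j,n},B_{j,n})_j$ converge to those of $(E_j,B_j)_j$.

If $q=0$, the first term of \eqref{eq:twoparts} is $\op(1)$. The integrand of the second is uniformly $\Op(1)$, and it equals $-1$ for $x\le E_{1,n}$. By \eqref{eq:rv}, the integrating measure gives mass $1+\op(1)$ to $(0,E_{1,n}]$ and mass $\op(1)$ to $(E_{1,n},z]$. This proves (d).

Let $q>0$. For every $\eta>0$, both $\sum_{j>k}(B_j-p)/j$ and $E_k/k-1$ are almost surely $\mathcal O(k^{-1/2+\eta})$. So the limit defining $\Pi$ exists, it is positive on $(E_1,\infty)$, and $\Pi(x)x^{-p}-1=\mathcal O(x^{-1/2+\eta})$ as $x\to\infty$. The integral in (c) therefore converges. Given all other variables, it is strictly decreasing in $E_1$, which is uniform on $(0,E_2)$. Hence its law is continuous.

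For $x\le z<N$, the product formula gives
\[
\frac{\hat S_0(\tau_n(x))}{S(\tau_n(x))}
=\frac{\hat S_0(\tau_n(N))}{S(\tau_n(N))}\cdot\frac{S(\tau_n(N))}{S(\tau_n(x))}\,1\{x>E_{1,n}\}\prod_{j:\,x\le E_{j,n}<N}\Big(1-\frac{B_{j,n}}j\Big).
\]
By \eqref{eq:ratio}, the first factor is $1+\Op(N^{-1/2})$ outside an event of probability at most $e^{-N}$. Replace it by one. By \eqref{eq:rv} and the convergence of the marked points, the integral in \eqref{eq:twoparts} then converges in law to
\[
\int_0^z\Big(\frac{N^p}{x^p}\,1\{x>E_1\}\prod_{j:\,x\le E_j<N}\Big(1-\frac{B_j}j\Big)-1\Big)qx^{q-1}\dd x .
\]
Let $N\to\infty$ and then $z\to\infty$. The last display converges almost surely to the integral in (c). The error from the first factor vanishes in the first limit, and the first term of \eqref{eq:twoparts} vanishes in the second by \eqref{eq:kar}. This proves (c). \qed

\end{document}
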